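# Self-shrinkers with parallel principal normal: classification without growth or curvature assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wei classified complete self-shrinkers with nonvanishing mean curvature and parallel principal normal, assuming polynomial volume growth and a curvature bound. We remove both assumptions in dimensions $n\le6$, in every codimension. In all dimensions we show that the classification holds if and only if the principal second fundamental form is bounded on bounded subsets of the ambient space. It also holds under subexponential intrinsic volume growth alone.

## 1. Introduction

Let $x:M^n\to\mathbb R^{n+p}$ be a smooth, connected, complete immersion without boundary satisfying $\mathbf H=-x^\perp$. Except in Corollary 1.1, we assume

$$H:=|\mathbf H|>0,\qquad \nabla^\perp\nu=0,\quad\text{where }\nu=\mathbf H/H. \tag{P}$$

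For hypersurfaces, (P) is strict mean convexity. We write the second fundamental form as $\mathrm{II}=A\,\nu+\alpha$ with $\alpha\perp\nu$. Thus $A$ is the tensor called $A^\nu$ in [LW].

We call $M$ **standard** if, up to an orthogonal transformation, it is a product immersion

$$\Gamma\times\mathbb R^{n-1}\qquad\text{or}\qquad N^r\times\mathbb R^{n-r}\quad(1\le r\le n).$$

Here $\Gamma$ is a complete self-shrinking plane curve of positive curvature, that is, an Abresch–Langer curve, possibly not closed [AL, Ha]. The factor $N^r$ is a complete minimal submanifold of $\mathbb S^{r+p-1}(\sqrt r)$.

### Previous results

- Huisken [Hu] classified mean convex self-shrinking hypersurfaces with polynomial volume growth and bounded curvature. Colding and Minicozzi [CM] removed the curvature bound.
- Rimoldi [Ri] replaced polynomial volume growth by $\int|A|^2e^{-|x|^2/2}<\infty$, for hypersurfaces.
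- In arbitrary codimension, Smoczyk [Sm] showed that (P) implies $M$ is standard if $\mathrm{II}$ and all its derivatives are bounded.
- Li and Wei [LW, Theorem 1.1] assumed instead polynomial volume growth and $\sup|\alpha|<\infty$.

Polynomial volume growth is equivalent to properness [CZ], and many standard examples are not proper. The other results I know without a growth assumption impose pinching or constancy of a curvature quantity, as in [CP]. For example, Luo–Sun–Yin [LSY] and Cheng–Li–Wei [CLW] classified complete self-shrinking hypersurfaces of zero and of positive *constant* scalar curvature, respectively.

### New results

A tensor is *bounded on bounded sets* if it is bounded on $\{|x|\le R\}$ for each $R$. These sets need not be compact, and the bound may depend arbitrarily on $R$. Let $\mathcal B_R$ be the intrinsic ball of radius $R$ about a fixed point.

**Main Theorem.** *A complete self-shrinker $M^n\to\mathbb R^{n+p}$ satisfying (P) is standard if any one of the following holds.*

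**(a)** *$n\le6$.*

**(b)** *$A$ is bounded on bounded sets.*

**(c)** *$\displaystyle\liminf_{R\to\infty}\frac1R\log\int_{\mathcal B_R}|A|^2e^{-|x|^2/2}<\varepsilon_n$, where $\varepsilon_n>0$ depends only on $n$.*

**(d)** *$p=1$ and $1/H$ is bounded on bounded sets.*

Part (a) removes both hypotheses of Li and Wei. To my knowledge it is new even for surfaces in $\mathbb R^3$.

Condition (b) is also necessary, since standard examples satisfy $|A|\le H\le|x|$. It places no restriction on $\alpha$, and it holds for every proper immersion. So (b) contains the theorems of Smoczyk and of Li and Wei, and shows that the Li–Wei curvature bound is superfluous in every dimension.

Part (c) contains Rimoldi's theorem. By (6.1) below, it applies whenever the volume of $\mathcal B_R$, or just its Gaussian volume, grows subexponentially.

**Corollary 1.1.** *Let $M^n\to\mathbb R^{n+1}$ be a complete self-shrinker. Suppose that either*

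1. *$n\le6$ and the mean curvature is nonnegative, or*
2. *$n$ is arbitrary and the scalar curvature is nonnegative.*

*Then $M$ is $\mathbb S^k(\sqrt k)\times\mathbb R^{n-k}$ with $0\le k\le n$, or $\Gamma\times\mathbb R^{n-1}$. If the immersion is injective, it belongs to the first family.*

I do not know whether (a) extends to $n\ge7$.

### Quoted results and method

Besides standard elliptic theory and the Simons identity (2.3), we use the following.

**(Q1) Stable Bernstein theorem.** For $2\le n\le6$, a complete, connected, two-sided stable minimal immersion $M^n\to\mathbb R^{n+1}$ is a hyperplane. For $n=2$ this is due to do Carmo–Peng, Fischer-Colbrie–Schoen [FS] and Pogorelov. The cases $n=3,4,5,6$ are in [CL], [CLMS], [Ma] and the recent preprint [HLW], respectively. Only part (a) uses (Q1), and only in the same dimension $n$.

**(Q2)** [HN, Sa] A smooth complete hypersurface of $\mathbb R^{n+1}$, $n\ge2$, with nonnegative sectional curvature is either a cylinder over a plane curve or is embedded as the boundary of a convex body.

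**(Q3)** [CM, Theorem 0.17] A complete embedded self-shrinking hypersurface with polynomial volume growth and $H\ge0$ is $\mathbb S^k(\sqrt k)\times\mathbb R^{n-k}$.

**(Q4)** [Mo] An entire minimal graph of codimension one with bounded gradient is a hyperplane.

The main step is to prove $A\ge0$ by a maximum principle for Huisken's quotient $A/H$. Spruck and Xiao [SX] used a curvature quotient in a similar way for translators, and Cheng and Peng [CP] brought Omori–Yau arguments to self-shrinkers. To avoid any control of $\alpha$, we work on the leaves of $\ker\alpha$, using the classical splitting-tensor method for nullity foliations (see [DT]).

## 2. Identities

Put
$$f=\tfrac12|x|^2,\qquad V=x^\top=\nabla f,\qquad \mathcal L=\Delta-\nabla_V.$$
Let $\partial$ denote Euclidean differentiation, and let $\mathcal E$ be the bundle of normal vectors orthogonal to $\nu$.

By (P), both $A$ and $\alpha$ satisfy the Codazzi equation. For $\xi\in\mathcal E$, the shape operator $A_\xi$ is trace-free, and it commutes with $A$ by the Ricci equation. Differentiating $x=V-H\nu$ gives

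$$\nabla V=I-HA,\qquad \nabla H=AV,\qquad \alpha(V,\cdot)=0. \tag{2.1}$$

Differentiating again,

$$\nabla^2H=\nabla_VA+A-HA^2,\qquad \nabla_V\alpha=-\alpha\big((I-HA)\,\cdot\,,\cdot\big). \tag{2.2}$$

The Simons identity [LW, Lemma 2.3] and its trace read

$$\mathcal LA=(1-|A|^2)A,\qquad \mathcal LH=(1-|A|^2)H. \tag{2.3}$$

Define
$$B=\frac AH,\quad \beta=|B|,\quad \hat A=\frac A{|A|},\quad Y=\nabla\log H=BV,\quad Z=\nabla\log|A|=Y+\nabla\log\beta.$$
The operator $\mathcal P=\mathcal L+2\nabla_Y$ is symmetric for the weight $H^2e^{-f}$. From (2.1) and (2.3),

$$\mathcal PB=0,\qquad \mathcal P\beta=\beta|\nabla\hat A|^2,\qquad \mathcal Pf=n-|x|^2+2\langle Y,V\rangle. \tag{2.4}$$

The next lemma is a variant of the refined Kato inequalities of Simons and Schoen–Simon–Yau.

**Lemma 2.1.** *Everywhere on $M$,*
$$|\nabla B|^2\ge\tfrac12\big(|B|^2-|B|_{\rm op}^2\big)|Y|^2. \tag{2.5}$$
*Where $\beta\ge2$,*
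$$|Z|\le C_n|\nabla\hat A|,\qquad \langle Z,V\rangle\le|\nabla\hat A|\Big(\frac{|V|}{\sqrt2}+C_n\frac{|Y|}\beta\Big). \tag{2.6}$$

*Proof.* The Codazzi equation gives
$$\nabla_kB_{ij}-\nabla_iB_{kj}=Y_iB_{kj}-Y_kB_{ij},\qquad
\nabla_k\hat A_{ij}-\nabla_i\hat A_{kj}=Z_i\hat A_{kj}-Z_k\hat A_{ij}.$$
Taking squared norms yields (2.5), and also $|\nabla\hat A|^2\ge\frac12(1-|\hat A|_{\rm op}^2)|Z|^2$.

If $\beta\ge2$, then $|\hat A|=1$ and $|\operatorname{tr}\hat A|\le\frac12$. This compact set of symmetric matrices contains no matrix of rank one. Hence $|\hat A|_{\rm op}\le1-c_n$, which gives the bound for $Z$.

Contracting the second identity with $V_i\hat A_{kj}$ gives
$$\langle Z,V\rangle=\tfrac12\big(V_i\hat A_{kj}+V_j\hat A_{ki}\big)\nabla_k\hat A_{ij}+\langle\hat AZ,\hat AV\rangle.$$
The tensor multiplying $\nabla\hat A$ has squared norm $\frac12(|V|^2+|\hat AV|^2)$. Since $\hat AV=Y/\beta$, the last inequality follows. ∎

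## 3. Slices

Self-shrinkers are real analytic. Let $\mathcal N=\ker\alpha\subset TM$, and let $D$ be its orthogonal complement in $TM$. Let $d$ be the maximum of $\dim D$, and let $U$ be the open dense set where it is attained.

The operator $A$ preserves $\mathcal N$ and $D$. By (2.1), both $V$ and $\nabla H$ lie in $\mathcal N$. If $d=n$, then $H$ is constant, so in Sections 3 and 4 we assume $d<n$.

For sections $X,X'$ of $\mathcal N$ on $U$ and any tangent vector $X''$, the Codazzi equation gives
$$-\alpha(\nabla_XX',X'')=(\nabla_X\alpha)(X',X'')=(\nabla_{X''}\alpha)(X,X')=0.$$
Thus $\mathcal N$ is a totally geodesic foliation of $U$. We call its leaves **slices**.

Put $W=\mathcal N\oplus\mathbb R\nu$. Euclidean differentiation along $\mathcal N$ preserves $W$ and $\mathcal E$. Hence $W$, $\mathcal E$ and $D$ are constant linear subspaces of $\mathbb R^{n+p}$ along each slice $S$. Since $x\in W$, the slice is a hypersurface of $W$, with unit normal $\nu$ and shape operator $A|_{TS}$. If $d=0$, then $S=M$ is a hypersurface of $W\cong\mathbb R^{n+1}$.

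For $q\in U$ and $e\in W_q$, define $T_q(e)\in\operatorname{End}(D_q)$ by
$$T_q(e)X=(\partial_X\tilde e)^D,$$
where $\tilde e$ is a local section of $W$ extending $e$. This is independent of the extension because $D\perp W$. In particular,
$$T(x)=I,\qquad T(\nu)=-A|_D,\qquad T(V)=(I-HA)|_D. \tag{3.1}$$

**Lemma 3.1.** *Fix $o\in S$ and put $J=T_o:W\to\operatorname{End}(D)$. For every $q\in S$, the map $J(x(q))$ is invertible, and on $D$*
$$T_q(e)=J(e)J(x(q))^{-1},\qquad A_\xi(q)=A_\xi(o)J(x(q))^{-1}. \tag{3.2}$$
*Every slice is complete.*

*Proof.* Let $h:D_q\to D_o$ be the linear holonomy of the foliation along a path in $S$. Extend $e$ and $\xi$ along this path to sections of $W$ and $\mathcal E$ that are constant on nearby leaves. Differentiating these sections gives $T_q(e)=J(e)h$ and $A_\xi(q)=A_\xi(o)h$. The choice $e=x(q)$ gives $J(x(q))h=I$. This proves (3.2).

Let $\gamma:[0,b]\to M$ be a geodesic with $\gamma([0,b))\subset S$. By continuity, the identity $A_\xi(\gamma(t))J(x(\gamma(t)))=A_\xi(o)$ holds on $D$ at $t=b$. The operators $A_\xi(o)$ have no common kernel in $D$. So $\ker\alpha$ has codimension at least $d$ at $\gamma(b)$. Thus $\gamma(b)\in U$, and hence $\gamma(b)\in S$. ∎

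**Lemma 3.2.** *For every $y\in W$ with $J(y)$ invertible, $A_\xi(o)J(y)^{-1}$ is symmetric and trace-free. At each point of $U$, the operator $A_\xi$ is trace-free on every eigenspace of $A$, and every eigenvalue of $A|_D$ has multiplicity at least two.*

*Proof.* By (3.2), the first assertion holds for positive multiples of points of $x(S)$. These fill an open subset of $W$, because $\langle x,\nu\rangle\ne0$. The expression is rational in $y$, so the assertion holds wherever it is defined.

Taking $y=x(o)+t\nu(o)$ gives $\operatorname{tr}\big(A_\xi(I-tA)^{-1}\big)=0$ for small $t$. This proves the second assertion. An eigenvector for a simple eigenvalue of $A|_D$ would therefore be killed by every $A_\xi$, which is impossible. ∎

Call a function $u$ on $M$ **basic** if $\nabla u\in\mathcal N$ on $U$.

**Lemma 3.3.** *The functions $f$, $H$, $|Y|^2$, and all smooth symmetric functions of the eigenvalues of $A$ or $B$, are basic.*

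*Proof.* We have already seen this for $f$ and $H$. Also $\nabla|Y|^2=2\nabla_YY\in\mathcal N$.

For the eigenvalues, it suffices to work on the open dense subset of $U$ where their multiplicities are locally constant. Let $\lambda$ be an eigenvalue of $A$, with eigenspace $E$. The images of the $A_\xi$ span $D$. So we must show that $d\lambda(A_\xi X')=0$ for every eigenvector $X'$ of $A$.

Suppose first that $X'\in E$. If $\dim E\ge2$, the Codazzi equation gives $d\lambda|_E=0$. If $\dim E=1$, then $A_\xi X'=0$ by Lemma 3.2.

Now let $AX'=\lambda'X'$ with $\lambda'\ne\lambda$. Extend $\xi$ so that $\nabla^\perp\xi=0$ at the point. Differentiate $[A_\xi,A]=0$ along a unit vector $X\in E$ and evaluate on $(X,X')$. By the Codazzi equations,
$$(\lambda-\lambda')(\nabla_{X'}A_\xi)(X,X)+d\lambda(A_\xi X')-d\lambda(X')\langle A_\xi X,X\rangle=0.$$
Sum over an orthonormal basis of $E$, and let $\Pi$ be the projection onto $E$. The last term sums to zero by Lemma 3.2. So does the first, because $\operatorname{tr}(\Pi A_\xi)\equiv0$ and $\nabla\Pi$ is off-diagonal with respect to $E\oplus E^\perp$. Hence $d\lambda(A_\xi X')=0$. ∎

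**Lemma 3.4.** *Let $S$ be a slice.*

1. *If $u$ is basic and $C^2$, and $|A|\le\Lambda$ on the unit ball of $S$ about $q$, then $|\Delta u-\Delta_Su|\le n(1+\Lambda)|\nabla u|$ at $q$.*
2. *If $d>0$ and $A\ge0$ along $S$, then $\nabla H=0$ along $S$.*

*Proof.* We may assume $d>0$. The restriction of $\nabla^2u$ to $D$ is $T(\nabla u)$. Hence $T(\nabla u)$ is symmetric, and $\Delta u-\Delta_Su=\operatorname{tr}T(\nabla u)$.

Suppose $\nabla u(q)\ne0$, and let $\gamma:\mathbb R\to S$ be the unit-speed geodesic in that direction. Since $(x\circ\gamma)''=A(\gamma',\gamma')\nu$, equations (3.1) and (3.2) show that $K(t)=T_{\gamma(t)}(\gamma')$ satisfies
$$K'+K^2+A(\gamma',\gamma')\,A|_D=0\qquad\text{on all of }\mathbb R. \tag{3.3}$$
As $K(0)$ is symmetric, so is every $K(t)$.

Thus $k=\operatorname{tr}K/d$ satisfies $k'+k^2\le\Lambda^2$ on $[-1,1]$. Since $k$ does not blow up there, comparison gives $|k(0)|\le\Lambda\coth\Lambda\le1+\Lambda$. This proves (1).

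For (2), take $u=f$ at a point where $V\ne0$. Now $k'+k^2\le0$ on $\mathbb R$, so $k\equiv0$. The trace of (3.3) then gives $K\equiv0$ and $A(V,V)A|_D=0$. By (3.1), $K(0)=0$ means $A|_D=I/H$. Hence $A(V,V)=0$, and $\nabla H=AV=0$ because $A\ge0$. Where $V=0$ the conclusion is immediate. ∎

## 4. Convexity

**Proposition 4.1.** *If $A$ is bounded on $S\cap\{|x|\le R\}$ for every $R$, then $A\ge0$ along the slice $S$.*

Here $A$ is the tensor on all of $TM$. The hypothesis and completeness give, for each $R$, a radius $\rho>0$ such that every point of $S\cap\{|x|\le R\}$ has a neighbourhood in $S$ that is a graph of slope at most one over a closed tangent disc of radius $\rho$.

### Step 1: $B$ is bounded on bounded subsets of $S$

Let $q\in S$ with $|x(q)|\le R$. Constants in this step may depend on $R$ but not on $q$.

By (2.3) and Lemma 3.4(1), $H$ solves an equation
$$\Delta_SH+\langle b,\nabla H\rangle+(|A|^2-1)H=0,$$
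where the measurable vector field $b$ is bounded on bounded sets. The Harnack inequality in the graph charts gives $H\le CH(q)$ on the ball of radius $2R+1$ about $q$ in $S$.

It suffices to bound $B(q)$ when $H(q)$ is so small that $H|A|\le\frac12$ on this ball. Then $\nabla V\ge\frac12I$ there. Let $\sigma(t)$, $t\le0$, be the integral curve of $V$ with $\sigma(0)=q$. It satisfies $|V(\sigma(t))|\le Re^{t/2}$. So it has length at most $2R$, stays in the ball, and converges to a zero of $V$ in $S$.

If $d>0$, then (3.1) gives $HA|_D=I$ at that zero. This contradicts $H|A|\le\frac12$.

If $d=0$, then $S=M$ is a self-shrinking hypersurface. Interior Schauder estimates for its graph equation and for (2.3) give $|\nabla^2H|\le CH(q)$ along $\sigma$. By (2.2),
$$\tfrac d{dt}|A|\le-\tfrac12|A|+CH(q).$$
Integrating from $-\infty$ gives $|A|(q)\le2CH(q)$, as required.

### Step 2: a maximum principle

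*Let $u$ be basic and $C^2$. Suppose $u|_S$ is bounded above and has a maximizing sequence on which $|x|$ is bounded. Then there is such a sequence along which*
$$|\nabla u|\to0,\qquad \limsup\mathcal Pu\le0. \tag{4.1}$$

Let $q_j$ be the given sequence. Choose $\delta_j\to0$ with $\delta_j\rho^2>\sup_Su-u(q_j)$. Then $u-\delta_j|x-x(q_j)|^2$ has an interior maximum in the graph neighbourhood of $q_j$. At these maxima,
$$u\to\sup_Su,\qquad |\nabla u|\le C\delta_j,\qquad \Delta_Su\le C\delta_j.$$
Lemma 3.4(1) and the bound on $Y=BV$ from Step 1 give (4.1).

### Step 3: $B$ is bounded on $S$

Fix $\epsilon>0$, put $\eta=(1-\epsilon f)_+^4$, and apply Step 2 to $u=\beta\eta$. We take $\epsilon$ small enough that $\sup_Su>0$. By Step 1, $\eta$ stays bounded away from zero along the resulting sequence. Set
$$t=\frac{4\epsilon}{1-\epsilon f},\qquad a=|\nabla\hat A|,\qquad b=t|V|.$$
Along the sequence,
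$$\nabla\log\beta=tV+o(1),\qquad Y=Z-tV+o(1).$$
Also $\mathcal P\log\eta=-t\,\mathcal Pf-\frac14b^2$. Therefore (2.4) gives
$$o(1)\ge\mathcal P\log u=a^2+\tfrac34b^2-2t\langle Z,V\rangle+t(|x|^2-n)+o(1).$$

At points where $\beta\ge2$, (2.6) gives
$$2t\langle Z,V\rangle\le\sqrt2\,ab+C_n\frac t\beta\,a\big(a+b+o(1)\big).$$
The quadratic form $a^2+\frac34b^2-\sqrt2\,ab$ is positive definite. So there is $c_n>0$ such that $t(|x|^2-n)\le o(1)$ at those points of the sequence where $\beta\ge2$ and $t\le c_n\beta$. Since $t\ge4\epsilon$, those points eventually satisfy $|x|^2\le n+1$.

At the other points, either $u\le2$ or $u\le t\eta/c_n\le4\epsilon/c_n$. Hence
$$\sup_S\beta\eta\le\max\Big\{2,\ \frac{4\epsilon}{c_n},\ \sup_{S\cap\{|x|^2\le n+1\}}\beta\Big\}.$$
Letting $\epsilon\to0$ bounds $\beta$ on $S$.

### Step 4: $B\ge0$ on $S$

Suppose $B$ has a negative eigenvalue somewhere on $S$. Choose $\kappa>0$ so large that
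$$F=|B|^2+\operatorname{tr}e^{-\kappa B}$$
satisfies $\sup_SF>n+3$. By Step 3, $F$ is bounded on $S$. The function $B\mapsto\operatorname{tr}e^{-\kappa B}$ is convex and $\mathcal PB=0$, so
$$\mathcal PF\ge2|\nabla B|^2.$$

A nonnegative matrix of trace one has $F\le n+1$. Thus on $\Omega=S\cap\{F\ge n+2\}$ the matrix $B$ ranges in a compact set of matrices having both a positive and a negative eigenvalue. A negative eigenvalue $\mu$ satisfies $|\mu-H^2\mu^2|\ge|\mu|$. Together with (2.5), this gives positive constants $C_0,c_0$ such that
$$|Y|\le C_0|\nabla B|,\qquad |B-H^2B^2|\ge c_0\qquad\text{on }\Omega. \tag{4.2}$$
By (2.4), whenever $0<\delta\le1/(2C_0^2)$,
$$\mathcal P(F-\delta f)\ge|\nabla B|^2+\delta\big(\tfrac12|x|^2-n\big)\qquad\text{on }\Omega. \tag{4.3}$$

We add a term to gain positivity where $|x|$ is small. From (2.1) and the Codazzi equation, $\Delta V=-H^2(B+I)Y$. Differentiating $Y=BV$ then gives
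$$\nabla_XY=(\nabla_XB)V+(B-H^2B^2)X,$$
$$\mathcal PY=2\sum_k(\nabla_kB)\nabla_kV-H^2B(B+I)Y+(I-H^2B)(2BY-Y).$$
On $\Omega\cap\{|x|^2\le5n\}$, (4.2) therefore implies
$$|\nabla Y|^2\ge\tfrac12c_0^2-C|\nabla B|^2,\qquad |\mathcal PY|\le C|\nabla B|.$$

Let $\zeta$ be a smooth function of $f$, equal to $1$ for $|x|^2\le4n$ and to $0$ for $|x|^2\ge5n$. By Cauchy–Schwarz and (4.2), there are positive constants $c_1,C_1$ with
$$\mathcal P(\zeta^2|Y|^2)\ge\zeta^2|\nabla Y|^2-C|\nabla B|^2\ge c_1\zeta^2-C_1|\nabla B|^2\qquad\text{on }\Omega. \tag{4.4}$$

Choose $\epsilon>0$ with $\epsilon C_1\le1$ and $\epsilon\zeta^2|Y|^2\le1$ on $S$. Then choose $\delta>0$ so small that (4.3) holds, $2n\delta\le\epsilon c_1$, and the basic function
$$u=F-\delta f+\epsilon\zeta^2|Y|^2$$
has $\sup_Su>n+3$.

The set $S\cap\{u>n+3\}$ lies in $\Omega$, and $|x|$ is bounded on it. There, (4.3) and (4.4) give
$$\mathcal Pu\ge\epsilon c_1\zeta^2+\delta\big(\tfrac12|x|^2-n\big)\ge n\delta.$$
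This contradicts Step 2, and Proposition 4.1 is proved. ∎

## 5. Proof of (b)

**Lemma 5.1.** *If $H$ is constant, then $M=N^r\times\mathbb R^{n-r}$ is standard.*

*Proof.* By (2.3), $|A|=1$, and then $|\nabla A|^2=\frac12\mathcal L|A|^2=0$. By (2.2), $HA$ is a parallel orthogonal projection. Its rank is $r=H^2$.

Put $E_0=\ker A$ and $\alpha_0=\alpha((I-HA)\,\cdot\,,\cdot)$. Equations (2.1) and (2.2) give
$$V\in E_0,\qquad \nabla_VV=V,\qquad \nabla_V\alpha_0=-\alpha_0.$$
So every integral curve of $V$ has finite backward length and converges in $M$ as $t\to-\infty$. Along it, $|\alpha_0|(t)=e^{-t}|\alpha_0|(0)$. This forces $\alpha_0=0$.

Thus $E_0$ is parallel and $\mathrm{II}(E_0,\cdot)=0$, so $E_0$ is a constant subspace of $\mathbb R^{n+p}$. By completeness, $M=N\times E_0$ with $N=x^{-1}(E_0^\perp)$. On $N$ we have $V=0$. Hence $|x|^2=r$ and $\mathbf H=-x$ there, so $N$ is minimal in $\mathbb S^{r+p-1}(\sqrt r)$. ∎

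Now assume (b). If $d=n$, then $H$ is constant. If $0<d<n$, Proposition 4.1 and Lemma 3.4(2) give $\nabla H=0$ on the dense set $U$. In both cases Lemma 5.1 applies.

If $d=0$, then $M$ is a hypersurface of $\mathbb R^{n+1}$, and $A\ge0$ by Proposition 4.1. The case $n=1$ is immediate. For $n\ge2$, (Q2) shows that $M$ is either $\Gamma\times\mathbb R^{n-1}$ or the boundary of a convex body. Such a boundary has at most Euclidean volume growth, so (Q3) finishes the proof. ∎

## 6. Proof of (c)

Here $\|\cdot\|$ is the norm of $L^2(e^{-f})$, and constants depend only on $n$. For compactly supported Lipschitz $\phi$,
$$\||A|\phi\|^2\le\|\phi\|^2+\|\nabla\phi\|^2,\qquad \||x|\phi\|\le C(\|\phi\|+\|\nabla\phi\|). \tag{6.1}$$
These follow by integrating $\mathcal L\log H=1-|A|^2-|Y|^2$ and $\mathcal Lf=n-|x|^2$ against $\phi^2e^{-f}$.

Put $w=(\beta-2)_+$ and $Q=Hw=(|A|-2H)_+$. For a compactly supported Lipschitz function $\eta\ge0$, set
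$$\phi=\eta Q,\qquad m=\|Q\nabla\eta\|.$$
Integrating $\mathcal P\beta=\beta|\nabla\hat A|^2$ against $\eta^2wH^2e^{-f}$ gives
$$\|\phi\nabla\hat A\|^2+\|\eta H\nabla w\|^2\le2m\,\|\eta H\nabla w\|.$$
By (2.6), $\phi|Y|\le C\phi|\nabla\hat A|+\eta H|\nabla w|$. Also $\nabla\phi=Q\nabla\eta+\phi Y+\eta H\nabla w$. Hence
$$\|\phi\nabla\hat A\|+\|\phi Y\|+\|\nabla\phi\|\le Cm. \tag{6.2}$$

Where $\beta\ge2$, we have $H|A|\le\frac12|A|^2$ and $|\hat A^2V|\le|\hat AV|\le|Y|$. There, by (2.1),
$$\begin{aligned}e^f\operatorname{div}(e^{-f}\hat A^2V)&=\operatorname{tr}\big(\hat A^2(I-HA)\big)+\langle\operatorname{div}\hat A^2,V\rangle-|\hat AV|^2\\&\ge1-\tfrac12|A|^2-C|x||\nabla\hat A|-|Y|^2.\end{aligned}$$
Integrate against $\phi^2e^{-f}$ and use (6.1) and (6.2). This gives
$$\|\phi\|^2\le\tfrac12\|\phi\|^2+Cm\|\phi\|+Cm^2,$$
and therefore $\|\eta Q\|^2\le C_n\|Q\nabla\eta\|^2$.

Take $\eta=1$ on $\mathcal B_R$ and $\eta=0$ outside $\mathcal B_{R+1}$, with $|\nabla\eta|\le1$. Then
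$$\int_{\mathcal B_{R+1}}Q^2e^{-f}\ge(1+C_n^{-1})\int_{\mathcal B_R}Q^2e^{-f}.$$
Set $\varepsilon_n=\log(1+C_n^{-1})$. Since $Q\le|A|$, hypothesis (c) forces $Q\equiv0$. So $|A|\le2H\le2|x|$, and (b) applies. ∎

## 7. Hypersurfaces

Together with (b), the next lemma proves (d), and proves (a) for $p=1$.

**Lemma 7.1.** *Let $p=1$. If $n\le6$, or if $1/H$ is bounded on bounded sets, then $A$ is bounded on bounded sets.*

*Proof.* For $n=1$ we have $|A|=H\le|x|$. Let $n\ge2$, and suppose $|A|(o_j)\to\infty$ with $|x(o_j)|\le R$.

We use the standard point-selection argument. Let $q_j$ maximize $(1-\operatorname{dist}(o_j,\cdot))|A|$ on the closed intrinsic unit ball about $o_j$, which is compact. Rescale about $x(q_j)$ by $\lambda_j=|A|(q_j)\to\infty$. The rescaled hypersurfaces have $|A|(q_j)=1$, and $|A|\le2$ on intrinsic balls about $q_j$ whose radii tend to infinity.

In the rescaled coordinate $y$, the mean curvature is $-\lambda_j^{-1}\langle x(q_j)+y/\lambda_j,\nu\rangle$. By interior estimates, a subsequence converges smoothly, as pointed immersions, to a complete two-sided minimal hypersurface $\Sigma$ with $|A|=1$ at its base point.

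By (2.3), the positive functions $h_j=H/H(q_j)$ satisfy, in the rescaled metrics,
$$\Delta h_j+|A|^2h_j=\lambda_j^{-1}\langle x(q_j)+y/\lambda_j,\nabla h_j\rangle+\lambda_j^{-2}h_j.$$
By the Harnack inequality, they subconverge to a positive Jacobi field on $\Sigma$. Hence $\Sigma$ is stable [FS]. For $n\le6$ this contradicts (Q1).

Suppose instead that $H\ge c>0$ on $\{|x|\le R+2\}$. We may assume $x(q_j)\to x_\infty$. Then $-\langle x_\infty,\nu\rangle\ge c$ on $\Sigma$. The projection of $\Sigma$ to $x_\infty^\perp$ is a local diffeomorphism that shrinks lengths by at most a fixed factor. By completeness it is a covering map. So $\Sigma$ is an entire graph with bounded gradient, contradicting (Q4). ∎

**Proof of Corollary 1.1.** For any two-sided self-shrinking hypersurface, (2.1)–(2.3) hold with $H$ the signed mean curvature.

In case 1, the strong maximum principle gives $H>0$ or $H\equiv0$. If $H>0$, apply (a). If $H\equiv0$, then $\nabla V=I$ and $\nabla_VA=-A$. The backward flow argument of Lemma 5.1 then gives $A=0$.

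In case 2, the Gauss equation gives $|A|\le|H|$, so $|\nabla H|\le|x||H|$ for any local choice of normal. By Gronwall's inequality, either $H\equiv0$ and $A\equiv0$, or $H$ never vanishes. In the latter case (b) applies.

Finally, along a curve $\Gamma$ the polar angle $\theta$ is monotone and the radius $\rho$ is a periodic function of $\theta$ [AL, Ha]. The function $\rho(\theta+2\pi)-\rho(\theta)$ has mean zero, so it vanishes somewhere. An injective $\Gamma$ is therefore a simple closed curve, and hence a circle by [AL]. ∎

## 8. Proof of (a) in higher codimension

We reduce each case either to a hypersurface or to the following lemma.

**Lemma 8.1.** *Let $\ell_1,\dots,\ell_{n-1}$ be nonzero linear forms on $\mathbb R^2$. Let $\gamma:\mathbb R\to\mathbb R^2$ be a smooth unit-speed curve with unit normal $\nu$ and $\gamma''=\kappa\nu$. Suppose that $H=-\langle\gamma,\nu\rangle>0$, that $\ell_1(\gamma)$ never vanishes, and that*
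$$H=\kappa-\sum_i\frac{\ell_i(\nu)}{\ell_i(\gamma)}$$
*wherever the denominators are nonzero. Then $\gamma$ is proper.*

*Proof.* By reversing the parameter and reflecting the plane, it suffices to treat the end $s\to+\infty$, with $\nu$ the left normal. In polar coordinates write
$$\gamma'=\cos\psi\,e_\rho+\sin\psi\,e_\theta,\qquad y:=\sin\psi=H/\rho>0.$$
The angle $\theta$ is strictly increasing. It is bounded because $\gamma$ stays in a half-plane. So $\omega=\prod_i|\ell_i|$ is eventually nonzero along $\gamma$. From then on,
$$g=\partial_\theta\log\omega=\sum_i\cot(\theta-\theta_i)$$
is strictly decreasing, where $\theta_i$ is the angle of $\ker\ell_i$.

Use the parameter $\tau$ with $d\tau=ds/\rho$. The equations become
$$\dot\rho=\rho\cos\psi,\qquad \dot\theta=y,\qquad \dot y=(\rho^2-n)y\cos\psi+g(1-y^2).$$
The first equation shows that $\tau\to\infty$ as $s\to\infty$. The second gives $\int^\infty y\,d\tau<\infty$.

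Suppose $g>0$ for all large $\tau$. Then
$$\frac d{d\tau}\big(\rho\omega e^{-\rho^2/2}y\big)=\rho\omega e^{-\rho^2/2}g>0.$$
Since $\rho\omega e^{-\rho^2/2}$ is bounded on $\mathbb R^2$, the function $y$ has a positive lower bound. This contradicts its integrability.

So eventually $g\le-c<0$. Suppose $\rho(\tau_j)\le R$ with $\tau_j\to\infty$. On $[\tau_j,\tau_j+2/c]$ we have $\rho\le Re^{2/c}$, and hence $\dot y\le-c+Cy$. Integration gives $-1\le-2+o(1)$, a contradiction. Thus $\rho\to\infty$. ∎

Let $n\le6$. The case $d=0$ was treated in Section 7, and constant $H$ is covered by Lemma 5.1. So suppose that $0<d<n$ and that $H$ is not constant. We derive a contradiction.

By analyticity, $\{\nabla H\ne0\}$ is dense. Since $d\le5$, Lemma 3.2 shows that $A|_D$ has at most two distinct eigenvalues. Along a slice,
$$A|_D=-J(\nu)J(x)^{-1}. \tag{8.1}$$

### Case 1: $A|_D=\lambda I$ throughout $U$

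Choose $o\in U$ with $\nabla H(o)\ne0$, and let $S$ be its slice. By (8.1), $\nu+\lambda x\in\ker J$ on $S$.

Put $W_0=\ker J\oplus\mathbb Rx(o)$. Wherever $x\in W_0$ on $S$, also $\nu\in W_0$, so $S$ meets $W_0$ transversally in $W$. Let $S_0$ be the component of $S\cap x^{-1}(W_0)$ through $o$. It is a complete hypersurface of $W_0$ with normal $\nu$, and $V$ is tangent to it.

Let $\pi$ be the orthogonal projection onto $W\cap W_0^\perp$. Differentiating $\pi\nu=-\lambda\pi x$ at points of $S_0$ shows that $A=\lambda I$ on $W\cap W_0^\perp$. Hence $A=\lambda I$ on the whole orthogonal complement of $TS_0$ in $TM$. This complement has dimension $m\ge d\ge2$.

Choose orthonormal coordinates $(z,r)$ on $W_0$ with $\ker J=\{r=0\}$. Since $J(x)$ is invertible, we may assume $r>0$ on $S_0$. The $r$-component of $\nu$ is $-\lambda r$. Therefore
$$S_0\times\mathbb S^m\to\mathbb R^{n+1},\qquad (q,v)\mapsto(z(q),r(q)v),$$
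is a complete hypersurface whose principal curvatures are the eigenvalues of $A$ along $S_0$. It has the same value of $\langle x,\nu\rangle$ as $M$. So it is a self-shrinker with $H>0$, and it is standard by Section 7.

Its mean curvature is not constant, since $0\ne\nabla H(o)=AV\in TS_0$. So it is $\Gamma\times\mathbb R^{n-1}$, and its shape operator has rank one. As $m\ge2$, this forces $\lambda=0$ on $S_0$. Then $|\nabla^{S_0}r|\equiv1$, which is impossible for a positive function on a complete manifold.

### Case 2: $A|_D$ has two distinct eigenvalues somewhere

Choose a nonempty open set $O\subset U$ on which this holds and $\nabla H\ne0$. In particular $V\ne0$ on $O$. Here $d\ge4$, so slices have dimension one or two. In the latter case $n=6$ and $d=4$.

By Proposition 4.1 and Lemma 3.4(2), it suffices to find one slice meeting $O$ on which $A$ is bounded on bounded sets.

**Case 2a: slices are curves.** Take $o\in O$. The vectors $x(o)$ and $\nu(o)$ span $W$. By (3.1), $J=\operatorname{diag}(\ell_1,\dots,\ell_{n-1})$ for linear forms $\ell_i$, and these do not vanish on the slice. By (8.1) and Lemma 8.1, the slice is properly immersed. This gives the required bound.

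**Case 2b: slices are surfaces, and some $T_o(e)$ with $o\in O$ is not symmetric.** Let $S$ be the slice through $o$. For suitable $X,X'\in D$, the formula
$$\langle Ge,e'\rangle=\langle J(e)X,J(e')X'\rangle-\langle J(e')X,J(e)X'\rangle$$
defines a nonzero skew endomorphism $G$ of $W\cong\mathbb R^3$. By (8.1) and the symmetry of $A$, we have $\langle Gx,\nu\rangle=0$ on $S$. So $Gx$ is a Killing field on the complete surface $S$. Its flow $\varphi_t$ covers the rotations $e^{tG}$.

Choose $q\in S\cap O$ with $x(q)$ off the axis of rotation. Let $\gamma:\mathbb R\to S$ be the geodesic through $q$ orthogonal to the orbit. Near $q$ it is a meridian. By analyticity, $x$ and $\nu$ remain along all of $\gamma$ in the meridian plane, which is spanned by $x(q)$ and $\nu(q)$.

On this plane, (3.1) gives $T_q=\operatorname{diag}(\ell_1,\dots,\ell_4)$. These forms do not vanish along $\gamma$, by Lemma 3.1 with base point $q$. The rotational principal curvature of $S$ is $-\ell_5(\nu)/\ell_5(x)$, where $\ell_5$ is the signed distance to the axis. Lemma 8.1 shows that $x\circ\gamma$ is proper.

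The orbit of $q$ is closed in $S$, being a component of the preimage of a circle. Every point of $S$ is joined to it by a minimizing geodesic, which meets it orthogonally. So every point has the form $\varphi_t(\gamma(s))$.

It follows that $A|_{TS}$ is bounded on $S\cap\{|x|\le R\}$, and that the pairs $(x,\nu)$ over this set form a compact set. Since $J(x)$ is invertible on $S$, (8.1) bounds $A|_D$ there too.

**Case 2c: slices are surfaces, and every $T_q(e)$ with $q\in O$ is symmetric.** Symmetry of these operators implies that $D$ is integrable on $O$. Fix $o\in O$, with slice $S$.

For $q\in S$ near $o$, the operators $J(e)$, $J(x(q))$ and $J(e)J(x(q))^{-1}$ are symmetric. So $J(e)$ commutes with $J(x(q))$. These vectors $x(q)$ span $W$, so all the operators $J(e)$ commute.

Write $D=\bigoplus D_i$ with $J|_{D_i}=\ell_iI$, where the linear forms $\ell_i$ are distinct. They are pairwise nonproportional, since $\ell_i(x(o))=1$. By Lemma 3.2, each $A_\xi(o)$ preserves the $D_i$, and
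$$\sum_i\frac{\operatorname{tr}(A_\xi|_{D_i})}{\ell_i(y)}\equiv0.$$
Hence each of these traces vanishes, and $\dim D_i\ge2$. So there are exactly two summands, each of dimension two, and they are the eigenspaces of $A|_D$ at $o$.

Let $L$ be the leaf of $D$ through $o$, viewed as a submanifold of $\mathbb R^{n+p}$. Along $L$, the vector $\nu$ is a parallel normal field with shape operator $A|_D$. This is a Codazzi tensor with two eigenvalues, and they are constant by Lemma 3.3. Its covariant derivative is totally symmetric and vanishes whenever two arguments lie in the same eigenspace. So it is parallel, and the mixed sectional curvatures of $L$ vanish.

For unit vectors $X_i\in D_i$, the Gauss equation for $L$ at $o$ now reads
$$0=\langle\ell_1,\ell_2\rangle+\langle\alpha(X_1,X_1),\alpha(X_2,X_2)\rangle.$$
Summing over an orthonormal basis of $D_1$ gives $\langle\ell_1,\ell_2\rangle=0$.

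So $W$ has orthonormal coordinates $(z,r_1,r_2)$ with $r_i=\ell_i/|\ell_i|$, and $r_i>0$ on $S$. By (8.1), the complete hypersurface
$$S\times\mathbb S^2\times\mathbb S^2\to\mathbb R^7,\qquad (q,v_1,v_2)\mapsto(z,\ r_1v_1,\ r_2v_2),$$
is a self-shrinker whose principal curvatures are the eigenvalues of $A$ along $S$. Lemma 7.1 gives the required bound.

Every case leads to a contradiction. This proves (a) and completes the proof of the Main Theorem. ∎
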